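\documentclass{amsart}
\usepackage{amssymb,enumerate,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{An Andrews--Uncu Identity for Every Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Andrews--Uncu identity for $1/(q;q^3)_\infty$ is shown to be the first member of a family of multiple series identities, one for each modulus $K\geq3$ and each non-zero residue. We also determine all periodic products among the double series of Andrews and Uncu at integral powers of $q$, and prove an overpartition theorem for every modulus.
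\end{abstract}

\maketitle

\section{Introduction}

Double series with alternating signs are a recurring feature of the theory of sequences in partitions, a subject revived by Holroyd, Liggett and Romik \cite{HLR}. Andrews and Uncu \cite{AU} found one that sums to an asymmetric product. We take $0<|q|<1$ and write
\[(A;q)_n:=\prod_{j=0}^{n-1}(1-Aq^j),\qquad (A_1,\dots,A_s;q)_n:=\prod_{i=1}^s(A_i;q)_n.\]

\begin{theorem}[Andrews and Uncu]\label{thm:AU}
\begin{equation}\label{eq:AU1}
\sum_{m,n\geq0}\frac{(-1)^nq^{\frac{3n(3n+1)}2+m^2+3mn}}{(q;q)_m(q^3;q^3)_n}=\frac1{(q;q^3)_\infty}.
\end{equation}
\end{theorem}

They conjectured a second identity,
\begin{equation}\label{eq:AU2}
\sum_{m,n\geq0}\frac{(-1)^nq^{\frac{3n(3n+1)}2+m^2+3mn+m+n}}{(q;q)_m(q^3;q^3)_n}=\frac1{(q^2,q^3;q^6)_\infty},
\end{equation}
which Chern \cite{Chern} proved. Wang \cite{Wang} gave other proofs of both identities, and Fu and Li \cite{FuLi} interpreted the two sums by means of strict partitions. Andrews and Uncu placed these sums in the family
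\[F(i,k;x)=\sum_{m,n\geq0}\frac{(-1)^nq^{\binom{(2k+1)n+1}2+m^2+(2k+1)mn+i(m+n)}x^{m+(2k+1)n}}{(q;q)_m(q^{2k+1};q^{2k+1})_n},\]
but obtained no product for $k>1$.

Our purpose is to extend Theorem~\ref{thm:AU} to every modulus. To do so we let the number of summation variables grow with the modulus.

Let $r\geq2$, and let $\bN=(N_0,\dots,N_{r-1})$ be a vector of integers with sum $0$. If
\[(N_0,\ N_1+1,\ \dots,\ N_{r-1}+r-1)\]
reduces modulo $r$ to a permutation of $(0,1,\dots,r-1)$, let $\varepsilon(\bN)$ be the sign of that permutation. Otherwise let $\varepsilon(\bN)=0$. Put
\[\omega(\bN):=\frac1{2r}\sum_{j=0}^{r-1}N_j(N_j+2j).\]
For $K\geq2$ and $0\leq d\leq r-1$ we define
\begin{equation}\label{eq:Sdef}
S_d(r,K;x):=\sum_{\substack{m_j,n_j\geq0\\ (0\leq j<r,\ j\neq d)}}\varepsilon(\bN)\,q^{\omega(\bN)}\prod_{j\neq d}\frac{(-1)^{m_j}q^{\binom{m_j}2}x^{N_j}}{(q;q)_{m_j}(q^K;q^K)_{n_j}},
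\end{equation}
where $N_j=m_j+Kn_j$ for $j\neq d$ and $N_d=-\sum_{j\neq d}N_j$. We also set $S_{-1}:=0$. When $r=2$ we have $\varepsilon(-N,N)=(-1)^N$ and $\omega(-N,N)=\binom{N+1}2$, so that
\[S_0(2,2k+1;x)=F(0,k;x).\]

\begin{theorem}\label{thm:main}
For every $K\geq3$,
\begin{equation}\label{eq:main}
S_0(K-1,K;1)=\frac1{(q,q^2,\dots,q^{K-2};q^K)_\infty}.
\end{equation}
More generally, for $1\leq i\leq K-1$,
\begin{equation}\label{eq:main_i}
S_{K-1-i}(K-1,K;1)-S_{K-2-i}(K-1,K;1)=\prod_{\substack{n\geq1\\ n\not\equiv0,\,i\ (\mathrm{mod}\ K)}}\frac1{1-q^n}.
\end{equation}
\end{theorem}

The case $K=3$ of \eqref{eq:main} is \eqref{eq:AU1}, term by term. The case $K=4$ reads
\[\sum_{m_1,m_2,n_1,n_2\geq0}\left(\frac{N_2-N_1+1}3\right)\frac{(-1)^{m_1+m_2}q^{\frac{N_1^2+N_1N_2+N_2^2+N_1+2N_2}3+\binom{m_1}2+\binom{m_2}2}}{(q;q)_{m_1}(q;q)_{m_2}(q^4;q^4)_{n_1}(q^4;q^4)_{n_2}}=\frac1{(q,q^2;q^4)_\infty},\]
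where $N_j=m_j+4n_j$ and $\left(\frac\cdot3\right)$ is the Legendre symbol. Theorem~\ref{thm:main} will follow from a transformation with $r$ free parameters, Theorem~\ref{thm:trans}.

One may ask whether the double series themselves give further products. They do not. For $K\geq3$ and integers $a,b$, let
\begin{equation}\label{eq:Gdef}
G_K(a,b):=\sum_{m,n\geq0}\frac{(-1)^{Kn}q^{\binom{Kn+1}2+m^2+Kmn+am+bn}}{(q;q)_m(q^K;q^K)_n}.
\end{equation}
Thus $F(i,k;q^j)=G_{2k+1}(i+j,i+(2k+1)j)$ and $S_0(2,K;1)=G_K(0,0)$. By a \emph{periodic product} we mean a non-zero element of $\QQ(q)$ times $\prod_{j=1}^M(q^j;q^M)_\infty^{e_j}$, for some $M\geq1$ and integers $e_j$.

\begin{theorem}\label{thm:class}
Let $K\geq3$ and $a,b\in\ZZ$. Then $G_K(a,b)$ is a periodic product if and only if $K=3$ and $(a,b)$ is $(0,0)$ or $(1,1)$. In particular, \eqref{eq:AU1} and \eqref{eq:AU2} are the only periodic products among the series $F(i,k;q^j)$ with $k\geq1$ and $i,j\in\ZZ$.
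\end{theorem}

We shall see that $S_0(r,K;1)$ is a periodic product whenever $K\leq r+1$. By Theorem~\ref{thm:class} this range is exact for $r=2$. We have not been able to decide whether it is exact for $r\geq3$.

The connection with overpartitions and 2-color partitions also persists for every modulus. In an overpartition the first occurrence of each part size may be overlined, and we then call that size \emph{overlined}.

\begin{theorem}\label{thm:over}
Let $K\geq2$. Consider the overpartitions of $N$ in which, whenever a size $j$ is overlined and the next larger size present is not, the latter is at least $j+K-1$. They are equinumerous with the partitions of $N$ into red and green parts whose green parts are $\equiv1\pmod K$. Moreover, those with exactly $g$ parts of overlined size are equinumerous with those having exactly $g$ green parts.
\end{theorem}

For example, let $K=N=4$. The 12 overpartitions, grouped by $g=0,1,2,3,4$, are
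\begin{center}
$4,\ 3+1,\ 2+2,\ 2+1+1,\ 1+1+1+1;\qquad \overline4,\ \overline3+1,\ \overline2+1+1;$\\
$\overline3+\overline1,\ \overline2+2;\qquad \overline2+\overline1+1;\qquad \overline1+1+1+1.$
\end{center}
The colored partitions consist of $g$ green ones and a red partition of $4-g$, and there are $5,3,2,1,1$ of them.

For $K=3$ our condition is the one used by Uncu \cite[Theorem 1.5]{Uncu} for a companion with green parts $\equiv2\pmod3$, and we do not claim that case as new. It differs from the condition in Corollary~1.3 of the 2021 arXiv version of \cite{AU}, which needs a correction; see Section~\ref{sec:over}.

Section~\ref{sec:rec} derives the general transformation from the $q$-difference equations of a determinant, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. In Section~\ref{sec:asym} we find the behavior of $G_K(a,b)$ as $q\to1$, and in Section~\ref{sec:class} we use it to prove Theorem~\ref{thm:class}. Section~\ref{sec:over} treats overpartitions.

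\section{Recurrences and $q$-Difference Equations for a Determinant}\label{sec:rec}

Fix $r\geq2$ and a complex polynomial $p(z)=p_0+p_1z+\dots+p_rz^r$ with $p_0=1$. We allow $p_r=0$. Let
\[C(z)=\sum_{N\geq0}c_Nz^N:=\prod_{j\geq0}\frac1{p(zq^j)},\]
so that $C(qz)=p(z)C(z)$, and let $c_N=0$ for $N<0$.

\begin{theorem}\label{thm:trans}
For $0\leq d\leq r-1$ and all $x\in\CC$,
\begin{equation}\label{eq:trans}
\sum_{N_0+\dots+N_{r-1}=0}\varepsilon(\bN)q^{\omega(\bN)}\prod_{j\neq d}c_{N_j}x^{N_j}
=\sum_{n\geq0}\frac{(-p_r)^nx^{rn}q^{\binom n2+r\binom{n+1}2}}{(q;q)_n}\Bigg(\sum_{j=0}^dp_jx^jq^{-n(d-j)}\Bigg)\prod_{j>n}p(xq^j).
\end{equation}
\end{theorem}

For $r=2$ and $d=0$ this is a form of a classical transformation \cite[(6.1.11)]{Sills}. Alternating lattice sums like the one on the left are familiar from Macdonald's identities \cite{Macdonald} and from the affine Jacobi--Trudi formulas for Hall--Littlewood polynomials \cite{Warnaar}. Our proof uses only linear algebra.

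Write each integer $v$ as $v=rm+s$ with $0\leq s<r$, and put $e(v):=r\binom m2+sm$. Then
\begin{equation}\label{eq:e}
e(v+r)=e(v)+v,\qquad e(v+1)=e(v)+m,\qquad 2r\,e(v)=v(v-r)-s(s-r).
\end{equation}
Let $\be_0,\dots,\be_{r-1}$ be the standard basis vectors. Define a linear map $\Theta:\CC((z))\to\CC((y))^r$ on formal Laurent series by
\[\Theta\Big(\sum_vf_vz^v\Big):=\sum_{v=rm+s}f_v\,q^{e(v)}y^m\,\be_s.\]
Let $T$ be the matrix with $T\be_s=\be_{s+1}$ for $s<r-1$ and $T\be_{r-1}=y\be_0$. The first two relations in \eqref{eq:e} say that
\begin{equation}\label{eq:Theta}
\Theta\big(z^rf(z)\big)=y\,\Theta\big(f(qz)\big)\qquad\text{and}\qquad\Theta(zf)(y)=T\,\Theta(f)(qy).
\end{equation}

Now put $\phi_j:=\Theta(z^jC(z))$ for $0\leq j\leq r$. By \eqref{eq:Theta} we have $\phi_r=y\Theta(pC)=y\sum_{j=0}^rp_j\phi_j$, and so
\begin{equation}\label{eq:phi}
\phi_r=\frac y{1-p_ry}\sum_{j=0}^{r-1}p_j\phi_j,\qquad \phi_{j+1}(y)=T\phi_j(qy)\quad(0\leq j<r).
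\end{equation}
For $j<r$ the vector $\phi_j$ is a power series in $y$ with $\phi_j(0)=\sum_{s=j}^{r-1}c_{s-j}\be_s$. Hence the matrix $(\phi_0,\dots,\phi_{r-1})$ is unitriangular at $y=0$, and it is invertible over $\CC[[y]]$. Let $\Delta(y)$ be its determinant.

\begin{lemma}\label{lem:Delta}
$\Delta(y)=(p_ry;q)_\infty$.
\end{lemma}

\begin{proof}
Since $\det T=(-1)^{r-1}y$, the two relations in \eqref{eq:phi} give
\[(-1)^{r-1}\frac y{1-p_ry}\Delta(y)=\det(\phi_1,\dots,\phi_r)=(-1)^{r-1}y\,\Delta(qy).\]
Thus $\Delta(y)=(1-p_ry)\Delta(qy)$, and $\Delta(0)=1$.
\end{proof}

Define $\lambda_d(v;y)\in\CC((y))$ by
\[\Theta(z^v)=\sum_{d=0}^{r-1}\lambda_d(v;y)\,\phi_d.\]
Then $\lambda_d(v;y)\in y^{\lfloor v/r\rfloor}\CC[[y]]$. Therefore, for each integer $n$,
\[L_{d,n}(x):=\sum_{v\in\ZZ}x^{-v}\,[y^n]\lambda_d(v;y)\]
is a formal Laurent series in $x$. Here $[y^n]$ extracts the coefficient of $y^n$.

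\begin{lemma}\label{lem:L}
For $n\geq0$ and $0\leq d\leq r-1$,
\[x^dL_{d,-n}(x)=x^{rn}q^{r\binom{n+1}2}\Bigg(\sum_{j=0}^dp_jx^jq^{-n(d-j)}\Bigg)\prod_{j>n}p(xq^j).\]
\end{lemma}

\begin{proof}
By \eqref{eq:Theta} and \eqref{eq:phi}, $\Theta(z^{v+1})=\sum_{d=0}^{r-1}\lambda_d(v;qy)\phi_{d+1}(y)$. We eliminate $\phi_r$ and compare coordinates, which gives
\begin{align*}
(1-p_ry)\lambda_0(v+1;y)&=y\,\lambda_{r-1}(v;qy),\\
\lambda_d(v+1;y)&=\lambda_{d-1}(v;qy)+p_d\,\lambda_0(v+1;y)\qquad(1\leq d<r).
\end{align*}
Multiply by $x^{-v-1}$, extract coefficients of $y$, and sum over $v$. For every integer $n$ we get
\[L_{0,n+1}=\frac{q^n}xL_{r-1,n}+p_rL_{0,n},\qquad L_{d,n}=\frac{q^n}xL_{d-1,n}+p_dL_{0,n}\quad(1\leq d<r).\]
Iterating,
\begin{equation}\label{eq:L1}
L_{d,n}=\sum_{j=0}^dp_j\Big(\frac{q^n}x\Big)^{d-j}L_{0,n},\qquad L_{0,n+1}=\Big(\frac{q^n}x\Big)^rp(xq^{-n})\,L_{0,n}.
\end{equation}
On the other hand, the first relation in \eqref{eq:Theta} gives $\lambda_0(v+r;y)=yq^v\lambda_0(v;y)$, that is,
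\begin{equation}\label{eq:L2}
L_{0,n+1}(x)=x^{-r}L_{0,n}(x/q).
\end{equation}
Comparing \eqref{eq:L1} and \eqref{eq:L2} at $n=0$, we find $L_{0,0}(x/q)=p(x)L_{0,0}(x)$.

For $v\geq0$, the number $\lambda_0(v;0)$ is the $\be_0$-coordinate of $\Theta(z^v)$ at $y=0$. It is $1$ for $v=0$ and $0$ for $v>0$. So $L_{0,0}$ is a power series with constant term $1$, and therefore $L_{0,0}(x)=\prod_{j\geq1}p(xq^j)$. By \eqref{eq:L2},
\[L_{0,-n}(x)=x^{rn}q^{r\binom{n+1}2}L_{0,0}(xq^n),\]
and the first formula in \eqref{eq:L1} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
By Cramer's rule,
\[\Delta(y)\lambda_d(v;y)=\det\big(\phi_0,\dots,\phi_{d-1},\Theta(z^v),\phi_{d+1},\dots,\phi_{r-1}\big).\]
Write $v=N_d+d$ and $\phi_j=\sum_{N_j}c_{N_j}\Theta(z^{N_j+j})$ for $j\neq d$, and expand by multilinearity. The determinant of the vectors $\Theta(z^{N_j+j})$, $0\leq j<r$, vanishes unless the numbers $N_j+j$ are distinct modulo $r$. If they are distinct, it equals the sign of the resulting permutation times
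\[q^{\sum_je(N_j+j)}\,y^{(N_0+\dots+N_{r-1})/r}.\]
The terms free of $y$ are those with $\sum_jN_j=0$. For them the third relation in \eqref{eq:e} gives $\sum_je(N_j+j)=\omega(\bN)$, and we also have $\sum_{j\neq d}N_j=d-v$. Hence the left side of \eqref{eq:trans}, as a formal power series in $x$, equals
\[\sum_vx^{d-v}\,[y^0]\big(\Delta(y)\lambda_d(v;y)\big)=\sum_{n\geq0}\big([y^n]\Delta(y)\big)\,x^dL_{d,-n}(x).\]
By Lemma~\ref{lem:Delta} and Euler's expansion, $[y^n]\Delta(y)=(-p_r)^nq^{\binom n2}/(q;q)_n$. Lemma~\ref{lem:L} now gives \eqref{eq:trans} as an identity of formal power series.

Finally, $c_N$ grows at most exponentially, and the quadratic part of $\omega$ is positive definite. So the left side converges locally uniformly for $x\in\CC$. The same is clear for the right side, and the identity holds for all $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

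Let $2\leq K\leq r+1$ and take $p(z)=1+z+\dots+z^{K-1}$. Euler's two expansions \cite[Corollary 2.2]{Andrews} give
\[C(z)=\frac{(z;q)_\infty}{(z^K;q^K)_\infty}=\sum_{m,n\geq0}\frac{(-1)^mq^{\binom m2}z^{m+Kn}}{(q;q)_m(q^K;q^K)_n},\]
so the left side of \eqref{eq:trans} is $S_d(r,K;x)$. We also have
\begin{equation}\label{eq:collapse}
\prod_{j>n}p(q^j)=\frac{(q^K;q^K)_\infty}{(q;q)_\infty}\cdot\frac{(q;q)_n}{(q^K;q^K)_n}.
\end{equation}
If $K\leq r$, then $p_r=0$ and only the term $n=0$ survives. Thus $S_0(r,K;1)=(q^K;q^K)_\infty/(q;q)_\infty$ in this range.

Now let $K=r+1$, so that $p_0=\dots=p_r=1$ and $\binom n2+r\binom{n+1}2=K\binom n2+rn$. The factor $(q;q)_n$ in \eqref{eq:collapse} cancels the one in \eqref{eq:trans}. For $K=3$ this is the cancellation on which Wang's proof \cite{Wang} of \eqref{eq:AU1} rests. We obtain
\[S_d(K-1,K;1)=\frac{(q^K;q^K)_\infty}{(q;q)_\infty}\sum_{j=0}^d\sum_{n\geq0}\frac{(-1)^nq^{K\binom n2+(K-1-j)n}}{(q^K;q^K)_n}
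=\frac{(q^K;q^K)_\infty}{(q;q)_\infty}\sum_{j=0}^d(q^{K-1-j};q^K)_\infty.\]
The case $d=0$ is \eqref{eq:main}. Subtracting the formulas for consecutive values of $d$ gives \eqref{eq:main_i}. This proves Theorem~\ref{thm:main}.

The same argument evaluates the series at every positive power of $q$, as Garrett, Ismail and Stanton \cite{GIS} did for the Rogers--Ramanujan series. The case $K=3$, $M=1$ is derived in \cite[Section 6]{AU} from a continued fraction of Ramanujan.

\begin{corollary}
For $K\geq3$ and $M\geq0$,
\[S_0(K-1,K;q^M)=q^{-(K-2)\binom{M+1}2-\binom M2}\frac{(q^K;q^K)_\infty}{(q;q)_\infty}\sum_{j=0}^M\frac{(-1)^jq^{\binom j2}(q;q)_M}{(q;q)_j(q;q)_{M-j}}\,(q^{K-1-j};q^K)_\infty.\]
\end{corollary}

\begin{proof}
Put $d=0$ and $x=q^M$ in \eqref{eq:trans}, apply \eqref{eq:collapse} with $n+M$ in place of $n$, and let $h=n+M$. We have
\[\frac{(q;q)_h}{(q;q)_{h-M}}=(-1)^Mq^{hM-\binom M2}(q^{-h};q)_M,\]
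and the right side vanishes for $0\leq h<M$. Hence
\[S_0(K-1,K;q^M)=q^{-(K-2)\binom{M+1}2-\binom M2}\frac{(q^K;q^K)_\infty}{(q;q)_\infty}\sum_{h\geq0}\frac{(-1)^hq^{K\binom h2+(K-1)h}}{(q^K;q^K)_h}(q^{-h};q)_M.\]
Now expand $(q^{-h};q)_M$ by the $q$-binomial theorem and sum over $h$.
\end{proof}

\section{Asymptotics of $G_K(a,b)$}\label{sec:asym}

In this section and the next, $q=e^{-t}$ with $t\to0^+$, and $K,a,b$ are fixed. We compare asymptotic expansions beyond their leading terms, as Zagier \cite{Zagier} and Vlasenko and Zwegers \cite{VZ} did to test Nahm sums for modularity.

\begin{lemma}\label{lem:prod}
Every periodic product has an expansion $\gamma\,t^\alpha e^{\beta/t}\big(1+\rho t+O(t^2)\big)$ with $\gamma\neq0$ and $\rho\in\QQ$.
\end{lemma}

\begin{proof}
This is clear for a non-zero element of $\QQ(q)$. For the other factors we use the classical formula (see \cite{McIntosh})
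\[\log(q^j;q^M)_\infty=-\frac{\pi^2}{6Mt}+\Big(\frac12-\frac jM\Big)\log(Mt)+\log\frac{\sqrt{2\pi}}{\Gamma(j/M)}+\frac M4B_2\Big(\frac jM\Big)t+O(t^2),\]
where $B_2(x)=x^2-x+\frac16$.
\end{proof}

With $N=m+Kn$, the exponent of $q$ in \eqref{eq:Gdef} is $\frac{N^2}2+\frac{m^2}2+am+(b+\frac K2)n$. Fix $\sigma>0$ and insert
\[q^{N^2/2}=\frac1{i\sqrt{2\pi t}}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{s^2/(2t)-Ns}\,ds.\]
For small $t$ everything converges absolutely, and Euler's expansions give
\begin{equation}\label{eq:int}
G_K(a,b)=\frac1{i\sqrt{2\pi t}}\int_{\sigma-i\infty}^{\sigma+i\infty}J(s)\,ds,\qquad
J(s):=e^{s^2/(2t)}\frac{(-e^{-s}q^{a+1/2};q)_\infty}{((-e^{-s})^Kq^{b+K/2};q^K)_\infty}.
\end{equation}
Let $f(s):=\log(1+e^{-s})$ and $g(s):=\log\big(1-(-e^{-s})^K\big)$. The Euler--Maclaurin formula gives
\[\sum_{n\geq0}f\big(s+(n+\tfrac12+a)t\big)=\frac1t\int_s^{\infty}f-af(s)+\Big(\frac1{24}-\frac{a^2}2\Big)tf'(s)+O(t^2),\]
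where the integral is along the horizontal ray. The same holds for $g$, with $b/K$ in place of $a$. Hence
\begin{equation}\label{eq:J}
J(s)=\exp\Big(\frac{V(s)}t+U(s)+tW(s)+O(t^2)\Big),
\end{equation}
where
\[V:=\frac{s^2}2+\int_s^\infty(f-g),\qquad U:=-af+\frac bKg,\qquad W:=\Big(\frac1{24}-\frac{a^2}2\Big)f'-\Big(\frac1{24}-\frac{b^2}{2K^2}\Big)g'.\]
The expansion \eqref{eq:J} is uniform on each half-plane $\re s\geq\sigma>0$, and $U$ and $W$ are bounded there. For $K=3$ it is also uniform on $|s|\leq\frac12$, because $f$ and $g$ are then holomorphic for $|\im s|<\pi/3$.

\begin{theorem}\label{thm:K3}
There are non-zero constants $\gamma=\gamma(a,b)$ and $\kappa$ such that
\begin{align}
G_3(a,b)&=\gamma\,t^{-1/6}e^{\pi^2/(18t)}\Big(1+\frac{a-b}2\,\kappa\,t^{1/3}+O(t^{2/3})\Big),\label{eq:K3a}\\
G_3(a,a)&=\gamma\,t^{-1/6}e^{\pi^2/(18t)}\Big(1+W(0)\,t+\frac{a(1-a)}{16}\,\kappa\,t^{4/3}+O(t^2)\Big).\label{eq:K3b}
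\end{align}
\end{theorem}

\begin{proof}
Here $V'(s)=\log(2\cosh s-1)$, and for $\re s\geq0$
\[V(s)=\frac{s^2}2+\sum_{n\geq1}\frac{2\cos(n\pi/3)}{n^2}e^{-ns}.\]
Near $s=0$ we have $f(s)=\log2-\frac s2+\frac{s^2}8-\frac{s^4}{192}+O(s^6)$ and $g(s)=f(3s)$. We find
\begin{align*}
V(s)&=\frac{\pi^2}{18}+\frac{s^3}3-\frac{s^5}{12}+\frac{13s^7}{360}+O(s^9),\\
U(s)&=U(0)+\frac{a-b}2s+\frac{3b-a}8s^2+\frac{a-27b}{192}s^4+O(s^6),\\
W(s)&=W(0)+\Big(\frac{b^2-a^2}8-\frac1{12}\Big)s+O(s^3).
\end{align*}
Take $\sigma=\delta$ in \eqref{eq:int}, with $\delta>0$ small and fixed. Replace the part of the path between the points $\delta\pm i\sqrt3\delta$ by the two segments that join these points to $0$. No pole of $J$ is crossed.

We first show that $\re V(\delta+i\theta)<V(0)$ for $|\theta|\geq\sqrt3\delta$. For real $\varphi$ we have
\[\sum_{n\geq1}\frac{\cos n\varphi}{n^2}\leq\frac{\pi^2}6-\frac{\pi|\varphi|}2+\frac{\varphi^2}4,\]
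with equality when $|\varphi|\leq2\pi$. Taking $\varphi=\theta\pm\pi/3$ gives
\[\re V(i\theta)\leq V(0)-\pi\max(|\theta|-\pi/3,\,0).\]
As $\delta\to0$, the difference $\re V(\delta+i\theta)-\re V(i\theta)$ tends to $0$ uniformly in $\theta$. This settles the range $|\theta|\geq5\pi/12$. Next let $s=\xi+i\theta$ with $0\leq\xi\leq\delta$ and $\sqrt3\delta\leq|\theta|\leq5\pi/12$. Then
\[|2\cosh s-1|^2-1=4(\sinh^2\xi+\cos^2\theta-\cosh\xi\cos\theta)\leq4\big(\sinh^2\delta-\cos\theta(1-\cos\theta)\big)<0\]
for small $\delta$, since the minimum of $\cos\theta(1-\cos\theta)$ on this range is asymptotic to $3\delta^2/2$. So $\re V(\xi+i\theta)$ is strictly decreasing in $\xi$, and the claim follows. Since also $\re V(\delta+i\theta)=-\theta^2/2+O(1)$, the two vertical rays contribute exponentially less than $e^{V(0)/t}$.

On the two segments $\re V(s)\leq V(0)-|s|^3/4$. Put $\eta=t^{1/3}$ and $s=\eta w$. The part $|w|>\eta^{-1/10}$ is negligible to all orders in $\eta$. On the rest,
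\[J=\exp\Big(\frac{V(0)}t+U(0)+tW(0)\Big)\exp\Big(\frac{w^3}3+\eta h_1+\eta^2h_2+\eta^4h_4+O\big(\eta^6(1+|w|^9)\big)\Big),\]
where
\[h_1=\frac{a-b}2w,\qquad h_2=-\frac{w^5}{12}+\frac{3b-a}8w^2,\qquad h_4=\frac{13w^7}{360}+\frac{a-27b}{192}w^4+\Big(\frac{b^2-a^2}8-\frac1{12}\Big)w.\]
We expand in powers of $\eta$ and integrate termwise, using
\[\mu_j:=\frac1{2\pi i}\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}w^je^{w^3/3}\,dw=\frac{3^{(j-2)/3}}\pi\,\Gamma\Big(\frac{j+1}3\Big)\sin\frac{(j+1)\pi}3.\]
As $\mu_0\mu_1\neq0$, this gives \eqref{eq:K3a} with $\kappa=\mu_1/\mu_0$.

Now let $a=b$. Then $h_1=0$, and the term in $\eta^2$ integrates to $0$ because $\mu_2=\mu_5=0$. The coefficient of $\eta^4$ is
\[h_4+\frac{h_2^2}2=\frac{13w^7}{360}-\frac{13aw^4}{96}-\frac w{12}+\frac{w^{10}}{288}-\frac{aw^7}{48}+\frac{a^2w^4}{32}.\]
Since $\mu_4=-2\mu_1$, $\mu_7=10\mu_1$ and $\mu_{10}=-80\mu_1$, it contributes
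\[\Big(\frac{13}{36}+\frac{13a}{48}-\frac1{12}-\frac5{18}-\frac{5a}{24}-\frac{a^2}{16}\Big)\mu_1=\frac{a(1-a)}{16}\mu_1.\]
This proves \eqref{eq:K3b}.
\end{proof}

For $K\geq4$ the relevant saddle point is simple. Let
\[P(Z):=1-Z-Z^2-(-Z)^K,\qquad
Q(Z):=\begin{cases}P(Z)/(Z^2-1),&K\text{ odd},\\ -P(Z)/(Z+1),&K\text{ even}.\end{cases}\]
Then $Q$ is a monic polynomial in $\ZZ[Z]$ with $Q(0)=-1$. The pair $(Q(1),Q(-1))$ equals $\big(\frac{K-3}2,-\frac{K+1}2\big)$ for odd $K$ and $(1,-K-1)$ for even $K$. So $Q$ has a root $z\in(0,1)$, and we put $s_0:=-\log z$.

\begin{theorem}\label{thm:K4}
Let $K\geq4$, and let $V_j$ and $U_j$ denote the $j$-th derivatives of $V$ and $U$ at $s_0$. Then $V_2>0$ and
\[G_K(a,b)=V_2^{-1/2}e^{V_0/t+U_0}\big(1+\rho t+O(t^2)\big),\]
where
\begin{equation}\label{eq:rho}
\rho=W(s_0)+\frac{V_4+4U_1V_3-4(U_2+U_1^2)V_2}{8V_2^2}-\frac{5V_3^2}{24V_2^3}.
\end{equation}
\end{theorem}

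\begin{proof}
We have $V'(s_0)=\log\frac{1-(-z)^K}{z(1+z)}=0$. For odd $K$ we have $Q(Z)=Z^{K-2}+\dots+Z^3+Z-1$, so $z^3+z\leq1$ and $z<0.69$. For even $K$ we have $z^2+z<1$, so $z<0.62$. In both cases, on the line $s=s_0+i\theta$,
\[|g'(s)|\leq\frac{Kz^K}{1-z^K}<0.93.\]
The function $-\re\int_s^\infty g$ is even in $\theta$, and its second derivative in $\theta$ is $-\re g'(s)$. Also $\re\int_s^\infty f\leq\int_{s_0}^\infty f$ by the triangle inequality. Hence
\[\re V(s_0+i\theta)\leq V(s_0)-(1-0.93)\frac{\theta^2}2.\]
So $V_2>0$, and Laplace's method applies to \eqref{eq:int} with $\sigma=s_0$. The normalized Gaussian moments of $s-s_0$ of orders $2$, $4$ and $6$ are $-t/V_2$, $3t^2/V_2^2$ and $-15t^3/V_2^3$. Inserting them in the Taylor expansion of \eqref{eq:J} gives \eqref{eq:rho}.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

The series $G_3(0,0)$ and $G_3(1,1)$ are periodic products by \eqref{eq:AU1} and \eqref{eq:AU2}. Conversely, suppose that $G_3(a,b)$ is one. By Lemma~\ref{lem:prod} the terms in $t^{1/3}$ and $t^{4/3}$ in Theorem~\ref{thm:K3} must vanish. So $a=b$ by \eqref{eq:K3a}, and $a\in\{0,1\}$ by \eqref{eq:K3b}.

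From now on $K\geq4$. By Lemma~\ref{lem:prod} and Theorem~\ref{thm:K4}, it is enough to show that the number $\rho$ in \eqref{eq:rho} is irrational. The following fact is known from the theory of Pisot numbers \cite{DP}, and we include its short proof.

\begin{lemma}\label{lem:irr}
$Q$ is irreducible over $\QQ$.
\end{lemma}

\begin{proof}
On $|Z|=1$ we have $|1-Z-Z^2|^2=1+4(\im Z)^2$. So the only possible zeros of $P$ on the circle are $\pm1$, and $Q$ has none there. By Rouch\'e's theorem, $1-Z-Z^2-\tau(-Z)^K$ has exactly one zero in $|Z|<1$ for $0\leq\tau<1$. Letting $\tau\to1$, we see that $Q$ has at most one zero in this disc, counted with multiplicity. Each monic irreducible factor of $Q$ has constant term $\pm1$, and so has a zero in the disc. Hence there is only one such factor.
\end{proof}

\begin{theorem}\label{thm:irrational}
For $K\geq4$ and $a,b\in\ZZ$, the number $\rho$ in \eqref{eq:rho} is irrational.
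\end{theorem}

\begin{proof}
Let $A:=-f'$ and $B:=-g'/K$. Then $A'=A^2-A$ and $B'=K(B^2-B)$, so
\begin{align*}
V''&=1+A-KB,& U'&=aA-bB,\\
V'''&=(A^2-A)-K^2(B^2-B),& U''&=a(A^2-A)-bK(B^2-B),\\
V''''&=(2A-1)(A^2-A)-K^3(2B-1)(B^2-B),& 24KW&=K(12a^2-1)A-(12b^2-K^2)B.
\end{align*}
Put $u(Z):=Z(1+Z)$. Since $P(z)=0$, the values of $A$ and $B$ at $s_0$ are those of $Z^2/u$ and $(u-1)/u$ at $Z=z$. If $\Phi\in\ZZ[A,B]$ has degree at most $j$, then $u^j\Phi(Z^2/u,(u-1)/u)$ is a polynomial in $\ZZ[Z]$ of degree at most $2j$. Its value at $Z=0$ is $(-1)^j$ times the coefficient of $B^j$ in $\Phi$. We apply this to
\[V'',\qquad V''',\qquad 24KW,\qquad V''''+4U'V'''-4(U''+U'^2)V'',\]
with $j=1,2,1,3$, and call the resulting polynomials $D$, $E$, $H_1$ and $H_2$. Then
\[D=K-(K-1)Z-(K-2)Z^2,\qquad E=K^2(Z^2+Z-1)-Z^3=Z(K+2KZ-Z^2)-KD,\]
\[\deg H_1\leq2,\qquad H_1(0)=12b^2-K^2,\qquad \deg H_2\leq6,\qquad H_2(0)=2K^3-4Kb^2,\]
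and \eqref{eq:rho} becomes
\begin{equation}\label{eq:rho2}
\rho=\frac{H_1}{24Ku}+\frac{H_2}{8uD^2}-\frac{5E^2}{24uD^3}\qquad\text{at }Z=z.
\end{equation}

Suppose that $\rho$ is rational. Then
\[R:=24K\rho\,uD^3-H_1D^3-3KH_2D+5KE^2\]
lies in $\QQ[Z]$, has degree at most $8$, and vanishes at $z$. Moreover
\[R(0)=-K^3(12b^2-K^2)-3K^2(2K^3-4Kb^2)+5K^5=0.\]
So $ZQ$ divides $R$, by Lemma~\ref{lem:irr}. Since $D(0)>0>D(1)$, the polynomial $D$ has a root $\xi_+\in(0,1)$. Its other root $\xi_-$ is negative. At both roots $R=5KE^2$, and $E(\xi_+)=\xi_+(K+2K\xi_+-\xi_+^2)>0$. Hence $R\neq0$. It follows that $\deg Q\leq7$, which means $K\leq9$.

If $K$ is $8$ or $9$, then $\deg Q=7$ and $R$ is a constant multiple of $ZQ$. So $E^2/(ZQ)$ takes the same value at $\xi_+$ and $\xi_-$. Here $\xi_\pm=(-7\pm\sqrt{241})/12$ for $K=8$ and $\xi_\pm=(-4\pm\sqrt{79})/7$ for $K=9$. In both cases $E^2/(ZQ)$ exceeds $1000$ at $\xi_+$ and is less than $20$ at $\xi_-$, a contradiction.

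For $4\leq K\leq7$ we use the prime $\ell$ in the table below, where the last four columns are residues modulo $\ell$. In each row, $z_1$ and $z_2$ are roots of $Q$ modulo $\ell$, and $D(z_1)\equiv0\pmod\ell$.
\[\begin{array}{c|c|c|c|c|c|c}
K&Q&\ell&z_1&E(z_1)&z_2&D(z_2)\\ \hline
4&Z^3-Z^2+2Z-1&23&3&11&-5&15\\
5&Z^3+Z-1&31&17&15&-3&21\\
6&Z^5-Z^4+Z^3-Z^2+2Z-1&41&11&23&16&9\\
7&Z^5+Z^3+Z-1&37&16&7&-5&23
\end{array}\]
Since $Q$ is monic, it has roots $\zeta_1,\zeta_2$ in an algebraic closure of $\QQ_\ell$ that are integral and reduce to $z_1,z_2$. Since $\rho$ is rational and $Q$ is irreducible, \eqref{eq:rho2} holds at $Z=\zeta_1$ and at $Z=\zeta_2$. We have $\ell\nmid30K$, and $u$ is a unit at both points. At $\zeta_2$ the value of $D$ is a unit, so $\ord_\ell\rho\geq0$. At $\zeta_1$ the value of $E$ is a unit and that of $D$ is not. So the last term of \eqref{eq:rho2} has strictly the smallest valuation, and $\ord_\ell\rho=-3\ord_\ell D(\zeta_1)<0$. This is again a contradiction.
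\end{proof}

This completes the proof of Theorem~\ref{thm:class}.

\section{Overpartitions and Proof of Theorem~\ref{thm:over}}\label{sec:over}

Fix $K\geq2$, and let $\langle n\rangle$ be the least non-negative residue of $n$ modulo $K$. Let $\mathcal C$ be a subset of $\{1,\dots,K-1\}$. A \emph{$\mathcal C$-labelled partition} is a pair of sequences $(\lambda_i)_{i\geq1}$ and $(w_i)_{i\geq1}$ of integers, both eventually zero, with $w_i\in\mathcal C\cup\{0\}$ and
\[\lambda_i-\lambda_{i+1}\geq\langle w_i-w_{i+1}\rangle\qquad\text{for all }i\geq1.\]
We call $w_i$ the label of $\lambda_i$. Equal entries of $\lambda$ have equal labels, and in particular the zero entries have label $0$.

\begin{theorem}\label{thm:labels}
The generating function for $\mathcal C$-labelled partitions, with $q$ marking $\sum_i\lambda_i$ and $y_c$ marking the number of parts labelled $c$, is
\[\frac1{(q;q)_\infty}\prod_{c\in\mathcal C}\frac1{(y_cq^c;q^K)_\infty}.\]
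\end{theorem}

\begin{proof}
Fix $w$. The numbers $\lambda_i-\lambda_{i+1}-\langle w_i-w_{i+1}\rangle$ are arbitrary non-negative integers, almost all zero, and $\sum_i\lambda_i=\sum_ii(\lambda_i-\lambda_{i+1})$. So the partitions with labels $w$ have generating function $q^{\|w\|}/(q;q)_\infty$, where
\[\|w\|:=\sum_ii\,\langle w_i-w_{i+1}\rangle=\sum_iw_i+K\sum_{i:\,w_i<w_{i+1}}i.\]
The last sum is MacMahon's greater index of $w$ for the reversed order on the labels. Consider the $w$ that vanish beyond position $L$ and contain each $c\in\mathcal C$ exactly $g_c$ times. By MacMahon's theorem \cite[Theorem 3.7]{Andrews}, the greater index on the permutations of a multiset is generated by the $q$-multinomial coefficient. Hence for these $w$,
\[\sum_wq^{\|w\|}=\frac{(q^K;q^K)_L}{(q^K;q^K)_{L-\sum_cg_c}}\prod_{c\in\mathcal C}\frac{q^{cg_c}}{(q^K;q^K)_{g_c}}.\]
Let $L\to\infty$, multiply by $\prod_cy_c^{g_c}$, and sum over the $g_c$ by Euler's expansion.
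\end{proof}

The partitions with the smallest allowed differences are those whose differences are all less than $K$. Their enumeration by residues, used above, is also a consequence of the theorem of Xiong and Keith \cite{XK}. Taking $\mathcal C=\{1,\dots,K-2\}$ and applying Theorem~\ref{thm:main}, we see that $S_0(K-1,K;1)/(q;q)_\infty$ generates these $\mathcal C$-labelled partitions.

\begin{proof}[Proof of Theorem~\ref{thm:over}]
Take $\mathcal C=\{1\}$, and give a part the label $1$ exactly when its size is overlined. Since $\langle1-0\rangle=1$ and $\langle0-1\rangle=K-1$, the $\mathcal C$-labelled partitions are precisely the overpartitions of the theorem. By Theorem~\ref{thm:labels} their generating function is $1/\big((q;q)_\infty(y_1q;q^K)_\infty\big)$. This also generates the colored partitions, with $y_1$ marking the green parts.
\end{proof}

We close with the correction mentioned in the introduction. In the 2021 arXiv version of \cite{AU}, Corollary~1.3 compares the colored partitions for $K=3$ with the overpartitions that contain neither $\overline j+\overline{(j-1)}$ nor $\overline j+(j-1)+\overline{(j-2)}$ as a subpartition. The overlined parts of such an overpartition form a partition $\mu$ with differences at least $2$, and a non-overlined $j$ is forbidden exactly when $j-1$ and $j+1$ both lie in $\mu$. So $(q;q)_\infty$ times their generating function is
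\[\sum_\mu q^{|\mu|}\prod_{j:\ j-1,\,j+1\in\mu}(1-q^j)=\sum_{m\geq0}\frac{q^{m^2}}{(q;q)_m}-q^6-q^9+O(q^{11})=\frac1{(q;q^3)_\infty}+q^{10}+O(q^{11}).\]
The two counts therefore agree for $N\leq9$, but at $N=10$ there are $182$ overpartitions and $181$ colored partitions. The case $K=3$ of Theorem~\ref{thm:over} is a valid replacement, and Theorem~\ref{thm:AU} is not affected.

\end{document}
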